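\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Banach frames up to the critical density]{Banach frames for $\alpha$-modulation spaces\\ up to the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

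\begin{abstract}
Well localized $\alpha$-Gabor-wavelet systems, $0\le\alpha<1$, are known to be Banach frames for $\alpha$-modulation spaces when their translation step $a$ is sufficiently small. We remove the smallness assumption in two ways. First, in every dimension, such a system is a Banach frame and an atomic decomposition, together with its canonical dual, as soon as it is a frame for $L^2$. This includes the quasi-Banach range. Second, for the system of Feichtinger and Fornasier on the line with a Gaussian atom, we determine all admissible steps: for every $\alpha\in[0,1)$ and every width of the Gaussian, the frame property holds, in $L^2$ and in each $\alpha$-modulation space, if and only if $a<1$. No well localized atom allows $a\ge1$. This extends the theorem of Lyubarskii and Seip--Wallst\'en to all $\alpha<1$.
\end{abstract}
\maketitle

\section{Introduction}

Gabor frames analyze all frequencies with windows of one size, while wavelet frames use a bandwidth proportional to the frequency. Between them lie the \emph{$\alpha$-Gabor-wavelet systems}
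\begin{equation}\label{system}
\cG=\{g_{jk}\}_{j,k}=\{M_{p_j}D_{1/s_j}T_{ak}\,g\}_{j,k},\qquad a>0,
\end{equation}
whose bandwidth $s_j$ at the frequency $p_j$ is comparable to $(1+|p_j|)^\alpha$. The basic example, due to Feichtinger and Fornasier \cite{FF}, is given on the line by
\begin{equation}\label{FF}
p_j=\operatorname{sgn}(j)\Big(\big(1+(1-\alpha)b|j|\big)^{\frac1{1-\alpha}}-1\Big),\qquad
s_j=b\big(1+(1-\alpha)b(|j|+1)\big)^{\frac{\alpha}{1-\alpha}},
\end{equation}
where $j\in\Z$ and $b>0$. The function spaces attached to this geometry are Gr\"obner's \emph{$\alpha$-modulation spaces} $M^{s,\alpha}_{p,q}$ \cite{G}. The main theorem of Fornasier \cite{Fo} states that, on the line, if $g$ and $\hat g$ decay fast enough and $\hat g$ has no zero in $[-1,1]$, then for all sufficiently small $a$ the system $\cG$ is a Banach frame and an atomic decomposition for these spaces, $1\le p=q\le\infty$.

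The subject has since developed in several directions. Band-limited frames in any dimension were constructed by Borup and Nielsen \cite{BN1,BN2}, and compactly supported ones were obtained from them by perturbation \cite{NR,Ni}. Coorbit theory was adapted in \cite{DFRST,SBDB}. Voigtlaender \cite{V} treated general decomposition spaces with $0<p,q\le\infty$. The closest result to ours is that of Romero, van Velthoven and Voigtlaender \cite{RVV}, who showed for $1\le p,q\le\infty$ and small $a$ that the frame operator itself is invertible on the spaces. Gaussian wave packets with parabolic scaling were studied, again on dense lattices, in \cite{HGR}. Outside the band-limited case, all these results need fine sampling or closeness to a given frame.

For $\alpha=0$ two much more precise facts are known. Every well localized Gabor frame for $L^2$ is a Banach frame for modulation spaces, with its canonical dual \cite{gro1,FoG}. And by the theorem of Lyubarskii \cite{Ly} and Seip--Wallst\'en \cite{SW}, a Gaussian generates a frame on every lattice of density larger than one; see \cite{DGLST} for totally positive windows. The first fact fails for wavelets, see \cite[Chapter 4]{Me} and the discussion in \cite{RVV}. To our knowledge neither was known for any $\alpha\in(0,1)$.

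We prove both for all $\alpha\in[0,1)$. Theorem \ref{auto} says that on $\R^d$ a localized system \eqref{system} which is a frame for $L^2$ is a Banach frame and an atomic decomposition for the $\alpha$-modulation spaces, with its canonical dual. There is no further condition on $a$ or on the zeros of $\hat g$, and less decay is needed than in \cite{Fo}. Our main result, Theorem \ref{main}, says that \emph{for the grid \eqref{FF} and any Gaussian $g$ these properties hold if and only if $a<1$}, and that no localized atom does better.

The first theorem rests on the observation that for $\alpha<1$ the index set carries a distance of polynomial growth, so that known methods of spectral invariance apply. The second needs a different argument, since Gaussians of different widths do not belong to a common Bargmann transform. At high frequencies $\cG$ resembles a Gabor system of density $1/a$, but this gives no direct information on low frequencies. We therefore prove a unique continuation property from infinite frequency. A distribution annihilated by $\cG$ is first shown to have a rapidly decaying Fourier transform, and then to vanish. The last step is different for $\alpha<\frac12$, $\alpha=\frac12$ and $\alpha>\frac12$. We borrow the use of weak limits from Beurling \cite{Be} (see \cite{GOR} for Gabor systems), and that of truncated exponential weights from Agmon \cite{Ag}.

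Section 2 contains two lemmas on localized matrices. Section 3 applies them to $\alpha$-modulation spaces. Section 4 treats the Gaussian and ends with some remarks.

\subsection{Notations}
We write $T_xf=f(\cdot-x)$, $M_\omega f=e_\omega f$ with $e_\omega(t)=e^{2\pi i\omega\cdot t}$, and $D_rf=r^{-d/2}f(\cdot/r)$. The Fourier transform is $\hat f(\xi)=\cF f(\xi)=\int fe_{-\xi}$, and $\|\varphi\|_{\cF L^1}=\|\cF^{-1}\varphi\|_1$. The pairing $\jb{f,g}$ is sesquilinear, while $(u,\varphi)$ is the bilinear action of a distribution. We put $\jb\xi=(1+|\xi|^2)^{1/2}$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. Throughout, $0\le\alpha<1$ and $\beta=\alpha/(1-\alpha)$.

\section{Localization on sets of polynomial growth}

\subsection{Frames in Hilbert and quasi-Banach spaces}
A family $\cG=\{g_\lambda\}$ in $L^2(\R^d)$ is a \emph{frame} if $C_\cG f=(\jb{f,g_\lambda})_\lambda$ satisfies $\|C_\cG f\|_2\asymp\|f\|_2$. Its \emph{frame operator} is $S=C_\cG^*C_\cG$ and its \emph{canonical dual} is $\tilde\cG=\{\tilde g_\lambda\}=\{S^{-1}g_\lambda\}$. Let $X$ be a space of distributions and $Y$ a sequence space. Following \cite{gro}, we call $\cG$ a \emph{Banach frame} for $X$ if $C_\cG:X\to Y$ is bounded and has a bounded left inverse. We call it an \emph{atomic decomposition} if $c\mapsto\sum c_\lambda g_\lambda$ is bounded from $Y$ to $X$ and has a bounded right inverse. We keep these names for quasi-Banach spaces.

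\subsection{Localized matrices}
Let $\varrho$ be a pseudo-metric on a countable set $\Lambda$ such that, for some $D>0$,
\begin{equation}\label{growth}
\#\{\mu:\varrho(\lambda,\mu)<R\}\lesssim R^D,\qquad \lambda\in\Lambda,\ R\ge1 .
\end{equation}
Let $w$ be a symmetric function on $\Lambda\times\Lambda$ such that, for some $0<\eps\le r$,
\begin{equation}\label{weight}
(1+\varrho)^\eps\le w\lesssim(1+\varrho)^r,\qquad w(\lambda,\nu)\lesssim w(\lambda,\mu)+w(\mu,\nu).
\end{equation}
Fix $0<\tau\le1$, and let $\cA$ be the class of matrices $A=(a_{\lambda\mu})$ with
\[
|A|_w=\sup_\lambda\sum_\mu\big(|a_{\lambda\mu}|^\tau+|a_{\mu\lambda}|^\tau\big)w(\lambda,\mu)<\infty .
\]
We write $|A|_1$ when $w$ is replaced by $1$, and $\|A\|$ for the operator norm on $\ell^2$. Schur's test and \eqref{weight} give
\begin{equation}\label{leibniz}
\|A\|^\tau\le|A|_1\le|A|_w,\qquad |AB|_w\lesssim|A|_w|B|_1+|A|_1|B|_w .
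\end{equation}
So $\cA$ is a unital $*$-algebra, complete for the metric $|A-B|_w$.

The next two lemmas are variants of known results, and we include proofs of the forms we need. The first belongs to the family of \cite{J,GL,Su,GPT} and uses Brandenburg's argument \cite{Br}. The second uses Sj\"ostrand's commutator method \cite{Sj}; compare \cite{ABK,ShS}.

\begin{lemma}\label{wiener}
If $A\in\cA$ is invertible on $\ell^2(\Lambda)$, then $A^{-1}\in\cA$.
\end{lemma}
\begin{proof}
Let $0\ne B\in\cA$. Splitting the sums at $\varrho=R\ge1$ gives $|B|_1\lesssim R^D\|B\|^\tau+R^{-\eps}|B|_w$. With $R^{D+\eps}=|B|_w/\|B\|^\tau$ and $\theta=\eps/(D+\eps)$ we get $|B|_1\lesssim|B|_w^{1-\theta}\|B\|^{\tau\theta}$. Applying this to $B^n$ and using \eqref{leibniz},
\[
|B^{2n}|_w\lesssim|B^n|_w^{2-\theta}\|B\|^{n\tau\theta}.
\]
The limit $\lim|B^n|_w^{1/n}$ exists by \eqref{leibniz}, and taking $n$-th roots shows that it is at most $\|B\|^\tau$. For $B=I-A^*A/\|A\|^2$ we have $\|B\|<1$. Hence $A^{-1}=\|A\|^{-2}\sum_{n\ge0}B^nA^*$ converges in $\cA$.
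\end{proof}

Put $[B]_N=\sup_{\lambda,\mu}|b_{\lambda\mu}|(1+\varrho(\lambda,\mu))^N$. By \eqref{growth} and \eqref{weight}, $|B|_w\lesssim[B]_N^\tau$ for large $N$.

\begin{lemma}\label{transfer}
Let $Y$ be a solid quasi-Banach sequence space on $\Lambda$ which contains the unit vectors $\delta_\lambda$, and assume that $\|B\|_{Y\to Y}\lesssim[B]_N$ for some $N$ and all matrices $B$. Let $[A]_n<\infty$ for all $n$, and let $\Lambda'\subset\Lambda$. If $\|c\|_Y\lesssim\|Ac\|_Y$ for all $c$ with finite support in $\Lambda'$, then $\|c\|_2\lesssim\|Ac\|_2$ for all $c\in\ell^2(\Lambda')$.
\end{lemma}
\begin{proof}
Fix an integer $n>N+D$. For $z\in\Lambda$ and $0<\eta<1$ let $v(\lambda)=(1+\eta\varrho(\lambda,z))^{-n}$. Then
\[
|v(\lambda)/v(\mu)-1|\le n\eta\,(1+\varrho(\lambda,\mu))^n ,
\]
so $vAv^{-1}-A$ has norm $O(\eta)$ on $Y$, uniformly in $z$. Let $c$ have finite support in $\Lambda'$, and apply the hypothesis to $vc$. For a fixed small $\eta$ the commutator can be absorbed, and
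\[
|c_z|\,\|\delta_z\|_Y\le\|vc\|_Y\lesssim\|vAc\|_Y .
\]
Now $vAc=B\delta_z$, where $B$ has $vAc$ as its column $z$ and is zero elsewhere. Therefore
\[
|c_z|\lesssim[B]_N\lesssim\sup_\lambda(1+\varrho(\lambda,z))^{N-n}|(Ac)_\lambda| .
\]
Square, sum over $z$ using \eqref{growth}, and conclude by density.
\end{proof}

\section{$\alpha$-modulation spaces}

\subsection{The spaces and a reference frame}
For $l\in\Z^d$ let $\xi_l=l\jb l^\beta$. We fix a smooth partition of unity $\{\psi_l\}$ such that $\psi_{-l}=\psi_l(-\,\cdot)$ and the functions $\psi_l(\xi_l+\jb{\xi_l}^\alpha\,\cdot)$ form a bounded subset of $C_c^\infty(\R^d)$. For any fixed $C$ the balls $B(\xi_l,C\jb{\xi_l}^\alpha)$ have bounded overlap, and $\jb\xi\asymp\jb{\xi_l}$ on them. For $0<p,q\le\infty$ and $s\in\R$, the space $M^{s,\alpha}_{p,q}$ consists of the $f\in\cS'(\R^d)$ with
\[
\|f\|_{M^{s,\alpha}_{p,q}}=\Big\|\Big(\jb{\xi_l}^s\,\|\cF^{-1}(\psi_l\hat f)\|_p\Big)_l\Big\|_{\ell^q}<\infty .
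\]
See \cite{G,BN1,BN2} for these facts and for the independence of the covering.

\begin{definition}
A countable family $(p_j,s_j)_{j\in J}$ in $\R^d\times(0,\infty)$ is an \emph{$\alpha$-grid} if $s_j\asymp\jb{p_j}^\alpha$ and the number of indices $j$ for which $v_j=p_j\jb{p_j}^{-\alpha}$ lies in a given unit ball is uniformly bounded. On $J\times\Z^d$ we use the quasi-norms
\[
\|c\|_{\ell^{p,q}_s}=\big\|\big(\jb{p_j}^s\|(c_{jk})_k\|_{\ell^p}\big)_j\big\|_{\ell^q}.
\]
\end{definition}

The position and size functions of any $\alpha$-covering of $\R$ in the sense of \cite{Fo} form an $\alpha$-grid. So does \eqref{FF}, for which $v_j=(1-\alpha)bj+O(1)$. We abbreviate
\[
\cM^s_{p,q}=M^{s+\alpha d(1/p-1/2),\alpha}_{p,q}(\R^d).
\]

We use the following result of Borup and Nielsen \cite{BN2}; see also \cite{BN1} and \cite[Section 3]{Ni}. There is a Parseval frame $\cE=\{\epsilon_\mu\}$ of the form $\{M_{p_i}D_{1/s_i}T_{a_0k}\varphi_i\}$, on some $\alpha$-grid and with $\{\varphi_i\}$ bounded in $\cS$, such that $V=C_\cE$ satisfies
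\begin{equation}\label{retract}
V:\cM^s_{p,q}\to\ell^{p,q}_s\ \text{ and }\ V^*:\ell^{p,q}_s\to\cM^s_{p,q}\ \text{ are bounded},\qquad V^*V=I,
\end{equation}
for all $0<p,q\le\infty$ and $s\in\R$. For $f\in\cM^s_{p,q}$ and $\varphi\in L^2$ we put $\jb{f,\varphi}=\sum_\mu\jb{f,\epsilon_\mu}\jb{\epsilon_\mu,\varphi}$ whenever the series converges absolutely. This is the usual pairing if $f\in L^2$ or $\varphi\in\cS$.

\subsection{From Hilbert frames to Banach frames}
Let $\cG$ be a system \eqref{system} on an $\alpha$-grid. Given $0<\tau\le1$ and $s_*\ge0$, we assume that
\begin{equation}\label{decay}
\begin{gathered}
|g(x)|\lesssim\jb x^{-\gamma_t},\qquad|\hat g(\xi)|\lesssim\jb\xi^{-\gamma_f},\\
\gamma_t>\frac{2d}\tau,\qquad \gamma_f>\frac{4d}\tau+\beta d\Big(\frac2\tau-1\Big)+\frac{2s_*}{1-\alpha}.
\end{gathered}
\end{equation}
Let $\Lambda=\Lambda_\cG\sqcup\Lambda_\cE$ be the disjoint union of the index sets of $\cG$ and $\cE$. It is indexed by the union of the two grids, which is again an $\alpha$-grid. Matrices and sequences defined on a part of $\Lambda$ are extended by zero. The index $\lambda=(j,k)$ has the \emph{node} $x_\lambda=ak/s_j$, with $a_0$ in place of $a$ on $\Lambda_\cE$. For $\lambda=(j,k)$ and $\mu=(i,h)$ put $s_-=\min(s_i,s_j)$, $s_+=\max(s_i,s_j)$ and
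\[
\varrho_0(\lambda,\mu)=|v_j-v_i|+s_-|x_\lambda-x_\mu| .
\]
This function does not satisfy the triangle inequality. We let $\varrho(\lambda,\mu)$ be the infimum of $\sum_n\varrho_0(\lambda_n,\lambda_{n+1})$ over all finite chains from $\lambda$ to $\mu$. It is a pseudo-metric, and $|v_j-v_i|\le\varrho\le\varrho_0$.

\begin{lemma}\label{geometry}
The pseudo-metric $\varrho$ satisfies \eqref{growth} with $D=2d/(1-\alpha)$. Moreover,
\begin{equation}\label{moderate}
|v_j-v_i|\lesssim\frac{|p_j-p_i|}{s_+},\qquad
\frac{\jb{p_j}}{\jb{p_i}}\lesssim\jb{v_j-v_i}^{\frac1{1-\alpha}},\qquad
\frac{s_+}{s_-}\lesssim\jb{v_j-v_i}^\beta .
\end{equation}
\end{lemma}
\begin{proof}
If $|p_j|\ge|p_i|$, then
\[
\jb{p_j}^\alpha|v_j-v_i|\le|p_j-p_i|+|p_i|\big(\jb{p_j}^\alpha\jb{p_i}^{-\alpha}-1\big)\le2|p_j-p_i| .
\]
The other two bounds follow from $\jb{v_j}\asymp\jb{p_j}^{1-\alpha}$ and Peetre's inequality.

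Along a chain of length less than $R$ that starts at $\lambda=(j,k)$, all first indices $i$ satisfy $|v_i-v_j|<R$, and hence $R^{-\beta}\lesssim s_i/s_j\lesssim R^\beta$. So its endpoint $\mu=(i,h)$ satisfies $|x_\mu-x_\lambda|\lesssim R^{1+\beta}/s_j$. This leaves $O(R^d)$ values of $i$, and $O(R^{(1+2\beta)d})$ values of $h$ for each of them.
\end{proof}

By \eqref{decay} we can choose $r$ and $0<\eps<1$ with
\[
d+\frac{\tau s_*}{1-\alpha}<r<\frac{\tau\gamma_f}2-d-\beta d\Big(1-\frac\tau2\Big),\qquad \eps<\frac{\tau\gamma_t}2-d .
\]
The weight $w(\lambda,\mu)=\jb{v_j-v_i}^r+(1+\varrho(\lambda,\mu))^\eps$ satisfies \eqref{weight}. Let $\cA$ be the associated algebra.

\begin{lemma}\label{gram}
\emph{(a)} The Gram matrix $\Gamma$ of $\cG\sqcup\cE$ belongs to $\cA$. If $g\in\cS$, then $[\Gamma]_n<\infty$ for all $n$.

\emph{(b)} For $\tau\le p,q\le\infty$ and $|s|\le s_*$, every $A\in\cA$ acts on $\ell^{p,q}_s$ with norm $\lesssim|A|_w^{1/\tau}$.
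\end{lemma}
\begin{proof}
(a) We estimate the entries as in \cite{Fo,NR}. For $\gamma>d$ and $r_1\ge r_2>0$ one has the standard bound
\[
\int\jb{r_1(z-x)}^{-\gamma}\jb{r_2(z-y)}^{-\gamma}\,dz\lesssim r_1^{-d}\jb{r_2(x-y)}^{-\gamma}.
\]
Apply it once in time and once in frequency, take the geometric mean, and use \eqref{moderate}. This gives
\begin{equation}\label{entries}
|\Gamma_{\lambda\mu}|\lesssim(s_-/s_+)^{d/2}\,\jb{v_j-v_i}^{-\gamma_f/2}\,\jb{s_-(x_\lambda-x_\mu)}^{-\gamma_t/2}.
\end{equation}
Since $\varrho\le\varrho_0$, the assertion for $g\in\cS$ follows. Also $w\lesssim\jb{v_j-v_i}^r\jb{s_-(x_\lambda-x_\mu)}^\eps$. Summation over $h$ costs a factor $(s_+/s_-)^d$, so
\[
\sum_\mu|\Gamma_{\lambda\mu}|^\tau w(\lambda,\mu)\lesssim\sum_i\jb{v_j-v_i}^{\,r+\beta d(1-\tau/2)-\tau\gamma_f/2}\lesssim1 .
\]

(b) We have $|(Ac)_\lambda|^\tau\le\sum_\mu|a_{\lambda\mu}|^\tau|c_\mu|^\tau$. The block $(j,i)$ of the matrix $(|a_{\lambda\mu}|^\tau)$ has row and column sums at most $|A|_w\jb{v_j-v_i}^{-r}$. Schur's test on $\ell^{p/\tau}$ and \eqref{moderate} give
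\[
\big(\jb{p_j}^s\|(Ac)_{j\cdot}\|_p\big)^\tau\lesssim|A|_w\sum_i\jb{v_j-v_i}^{-r+\frac{\tau s_*}{1-\alpha}}\big(\jb{p_i}^s\|c_{i\cdot}\|_p\big)^\tau .
\]
The exponent is less than $-d$, so Schur's test on $\ell^{q/\tau}$ finishes the proof.
\end{proof}

\begin{tm}\label{auto}
Let $\cG$ be a system \eqref{system} on an $\alpha$-grid in $\R^d$, with any $a>0$, and let $g$ satisfy \eqref{decay}. If $\cG$ is a frame for $L^2(\R^d)$, then for all $\tau\le p,q\le\infty$ and $|s|\le s_*$:
\begin{itemize}
\item[(a)] the Gram matrices of $\cG$ and $\tilde\cG$ and their cross Gram matrix belong to $\cA$;
\item[(b)] the frame operator is bounded and invertible on $\cM^s_{p,q}$;
\item[(c)] $\cG$ and $\tilde\cG$ are Banach frames and atomic decompositions for $\cM^s_{p,q}$, with sequence space $\ell^{p,q}_s$, and
\[
f=\sum_{j,k}\jb{f,\tilde g_{jk}}g_{jk}=\sum_{j,k}\jb{f,g_{jk}}\tilde g_{jk},\qquad f\in\cM^s_{p,q}.
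\]
The series converge unconditionally in $\cS'$, and in $\cM^s_{p,q}$ if $p,q<\infty$.
\end{itemize}
Conversely, let $g\in\cS$. If $\|f\|_{\cM^s_{p,q}}\lesssim\|C_\cG f\|_{\ell^{p,q}_s}$ holds on $\cS$ for a single triple $0<p,q\le\infty$, $s\in\R$, then $\cG$ is a frame for $L^2(\R^d)$.
\end{tm}
\begin{proof}
The matrices $G=(\jb{\epsilon_\mu,g_\lambda})_{\lambda,\mu}$ and $Q=VV^*$ belong to $\cA$ by Lemma \ref{gram}. In particular $C_\cG=GV$ is bounded on $L^2$. As in \cite{GOR,GPT}, we complete operators on the range of the projection $Q$ by adding $I-Q$. If $\cG$ is a frame, then
\[
B=G^*G+I-Q=VSV^*+I-Q
\]
has the inverse $VS^{-1}V^*+I-Q$ on $\ell^2(\Lambda)$. By Lemmas \ref{geometry} and \ref{wiener}, $B^{-1}\in\cA$. Hence
\[
\tilde G=(\jb{\epsilon_\mu,\tilde g_\lambda})_{\lambda,\mu}=C_\cG S^{-1}V^*=GB^{-1}\in\cA .
\]
The matrices in (a) are $GG^*$, $\tilde G\tilde G^*$ and $G\tilde G^*$, which proves (a).

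By \eqref{retract} and Lemma \ref{gram}(b), the analysis operators $GV,\tilde GV$ and the synthesis operators $V^*G^*,V^*\tilde G^*$ are bounded between $\cM^s_{p,q}$ and $\ell^{p,q}_s$. The matrix identities
\[
GQ=G,\quad\tilde GQ=\tilde G,\quad G^*\tilde G=\tilde G^*G=G^*G\tilde G^*\tilde G=\tilde G^*\tilde GG^*G=Q
\]
hold on $\ell^2$, hence on $\ell^{p,q}_s$ by absolute convergence. They give the expansions in (c), and they show that $V^*\tilde G^*\tilde GV$ inverts $S=V^*G^*GV$. The series converge absolutely when tested against $\varphi\in\cS$, since $V\varphi\in\ell^{1,1}_{-s}$. For $p,q<\infty$ they converge in the quasi-norm, because the unit vectors form an unconditional basis of $\ell^{p,q}_s$.

For the converse take $\tau=\min(1,p,q)$, $s_*=|s|$, $Y=\ell^{p,q}_s$ and $A=G+I-Q$. If $c$ has finite support in $\Lambda_\cE$, then $Gc$ and $c-Qc$ have disjoint supports, and $\|Qc\|_Y\lesssim\|V^*c\|_{\cM^s_{p,q}}\lesssim\|Gc\|_Y$. Thus $\|c\|_Y\lesssim\|Ac\|_Y$. By Lemma \ref{transfer}, $\|c\|_2\lesssim\|Ac\|_2$ on $\ell^2(\Lambda_\cE)$. For $c=Vf$ this is the lower frame bound.
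\end{proof}

\section{Gaussian atoms and the critical density}

From now on $d=1$ and the grid is \eqref{FF}. Until Theorem \ref{main} we assume
\[
0<\alpha<1,\qquad 0<a<1,\qquad \hat g(\xi)=e^{-\pi\sigma\xi^2}\quad(\sigma>0),
\]
and we put
\[
\gamma=2-2\alpha,\qquad L_j=s_j/a,\qquad t_j=\sigma/s_j^2,\qquad t_\infty=\sigma/b^2 .
\]
Write $F(P)\simeq cP^\nu$ if the $k$-th derivative of $F(P)-cP^\nu$ is $o(P^{\nu-k})$ as $P\to+\infty$, for every $k\ge0$. For $j\ge0$ we have $t_j=t(p_j)$, where
\[
t(P)=t_\infty\big((1+P)^{1-\alpha}+(1-\alpha)b\big)^{-2\beta}\simeq t_\infty P^{-2\alpha}.
\]
Also $p_{j+1}-p_j\sim s_j\sim bp_j^\alpha$ as $j\to+\infty$.

For a distribution $u$ in the frequency variable and a smooth function $W$, set
\[
\|u\|_*=\sup_{l\in\Z,\,x\in\R}|(u,e_x\psi_l)|,\qquad
\cN(W)=\sum_{k=0}^2\int\jb\xi^{\alpha(k-1)}|W^{(k)}(\xi)|\,d\xi .
\]
Thus $\|\hat f\|_*=\|f\|_{M^{0,\alpha}_{\infty,\infty}}$. If $\|u\|_*<\infty$, then $u$ is tempered and
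\begin{equation}\label{basic}
\sup_{x\in\R}|(u,e_xW)|\lesssim\|u\|_*\,\cN(W),\qquad W\in\cS .
\end{equation}
Indeed, let $\tilde\psi_l$ be a cutoff at scale $r=\jb{\xi_l}^\alpha$ which equals $1$ on $\operatorname{supp}\psi_l$. Then $|(u,e_x\psi_lW)|\le\|u\|_*\|\tilde\psi_lW\|_{\cF L^1}$. Now use $\|\varphi\|_{\cF L^1}\lesssim r^{-1}\|\varphi\|_1+r\|\varphi''\|_1$ and sum over $l$.

If $\|u\|_*=1$ and $|(u,e_x\psi_l)|\ge\frac12$, we call $(x,\xi_l)$ a \emph{peak} of $u$.

\begin{definition}
A distribution $h$ with $\|h\|_*<\infty$ is a \emph{null distribution} if for all sufficiently large $|j|$ there is $\theta_j\in[0,1]$ such that
\begin{equation}\label{null}
\big(h,\ e_x\,e^{-\pi t_j\xi^2+2\pi t_jp_j\xi}\big)=0\qquad\text{for all }x\in X_j=(\theta_j+\Z)/L_j .
\end{equation}
\end{definition}

For $h=\hat f$ and $\theta_j=0$, condition \eqref{null} says that $f$ is orthogonal to the row $\{g_{jk}\}_k$. The class of null distributions is invariant under reflection and under multiplication by $e_x$. Our aim is to show that it contains only $0$.

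\subsection{Limits at infinite frequency}
We shall produce entire functions with
\begin{equation}\label{fock}
|F(x-iy)|\lesssim e^{\pi y^2/A},\qquad x,y\in\R,
\end{equation}
where $A>0$. The following fact about them is classical.

\begin{lemma}\label{jensen}
Let $F$ be entire with \eqref{fock}, and let $0<\rho<1$, $y_0\in\R$. If for each $m\in\Z$ the function $F(\,\cdot-i(y_0+m\rho A))$ vanishes on a real translate of $\Z$, then $F=0$.
\end{lemma}
\begin{proof}
The disc $|z|<R$ contains $(1+o(1))\pi R^2/(\rho A)$ of the given zeros. If $F\neq0$, Jensen's formula bounds the mean of $\log|F|$ on $|z|=R$ from below by $(1+o(1))\pi R^2/(2\rho A)$. By \eqref{fock} this mean is at most $\pi R^2/(2A)+O(1)$.
\end{proof}

Fix a smooth function $\chi_+$ which is $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac12,\infty)$.

\begin{lemma}\label{blowup}
Let $\|u_n\|_*\le1$, $x_n\in\R$, $\omega_n\to+\infty$ and $A>0$, and let $r_n/\omega_n^\alpha$ have a limit in $(0,\infty)$. After passing to a subsequence, there is an entire function $F$ with \eqref{fock} and the following properties.
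\begin{itemize}
\item[(a)] If $(x_n,\omega_n)$ is a peak of $u_n$ for every $n$, then $F\ne0$.
\item[(b)] Let $\Phi_n(\xi)=\phi_n(\xi)+\tau_n(\xi^2/2-P_n\xi)$, where $\phi_n\ge0$, $|\phi_n^{(k)}|\le C_k\jb\xi^{\gamma-k}$ for all $k$, and $\tau_n\omega_n^{2\alpha}$ and $P_n/\omega_n$ have limits in $(0,\infty)$. Assume that $\omega_n^{-\gamma}\Phi_n(\omega_n\,\cdot)\to E$ in $C^2_{\rm loc}(0,\infty)$, with $E(\zeta)>E(1)$ for $\zeta\ne1$, and that
\[
r_n\Phi_n'(\omega_n)\to-y,\qquad r_n^2\Phi_n''(\omega_n)\to A,\qquad r_n(x_n'-x_n)\to x .
\]
Then $W_n=e^{-2\pi(\Phi_n-\Phi_n(\omega_n))}$ satisfies
\[
e^{-2\pi i\omega_n(x_n'-x_n)}\big(u_n,\ e_{x_n'}\,\chi_+(\cdot/\omega_n)W_n\big)\to F(x-iy).
\]
If $E(1)<0$, the factor $\chi_+(\cdot/\omega_n)$ may be omitted. These statements also hold along any further subsequence.
\end{itemize}
\end{lemma}
\begin{proof}
Use the variables $\xi=\omega_n+r_n\eta=\omega_n\zeta$, and define $(U_n,\varphi)=(u_n,e_{x_n}\varphi((\cdot-\omega_n)/r_n))$. If $\varphi$ is supported in a fixed compact set and $n$ is large, \eqref{basic} gives
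\[
\sup_x|(U_n,e_x\varphi)|\le C(\|\varphi\|_1+\|\varphi'\|_1+\|\varphi''\|_1),
\]
with $C$ independent of that set. So a subsequence converges to a distribution $U$ with the same bound. Put
\[
F(z)=\big(U,\ e^{-\pi A\eta^2+2\pi iz\eta}\big).
\]
Completing the square gives \eqref{fock}. In case (a), a subsequence of the rescaled functions $\psi_l$ belonging to the peaks converges in $C_c^\infty$ to some $\psi$ with $|(U,\psi)|\ge\frac12$. Hence $U\ne0$ and $F\neq0$.

In case (b), $W_n\to e^{-\pi A\eta^2+2\pi y\eta}$ in $C^2_{\rm loc}$ as a function of $\eta$. By \eqref{basic} it remains to show that the region $|\eta|\ge K$ contributes little to $\cN(\chi_+(\cdot/\omega_n)W_n)$ when $K$ and then $n$ are large. Since $E''(1)>0$, there is $\eps>0$ such that
\begin{equation}\label{taylor}
\Phi_n(\xi)-\Phi_n(\omega_n)\ge c\eta^2-C|\eta|\qquad\text{for }|\zeta-1|\le\eps .
\end{equation}
In this range the first two $\eta$-derivatives of $\Phi_n$ are $O(1+|\eta|)$, so we have an integrable majorant. On the set $\{\zeta\ge\frac14,\ |\zeta-1|\ge\eps\}$ we have
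\begin{equation}\label{far}
\Phi_n(\xi)-\Phi_n(\omega_n)\ge c\,\omega_n^\gamma(1+\zeta^2).
\end{equation}
This follows from locally uniform convergence for bounded $\zeta$, and from $\phi_n\ge0$ for large $\zeta$. The derivatives of $\Phi_n$ are polynomially bounded in $\omega_n$ and $\zeta$, so the contribution of this set tends to $0$.

If $E(1)<0$, then \eqref{far} also holds for $\zeta\le\frac14$. To see this, use $\phi_n\ge0$ for $\zeta\le\eps'$ with $\eps'>0$ small, and uniform convergence on $[\eps',\frac14]$. Hence $\cN((1-\chi_+(\cdot/\omega_n))W_n)\to0$.
\end{proof}

\subsection{Decay of null distributions}
A weight $e^{-2\pi\phi}$ moves the center of the $j$-th Gaussian from $p_j$ to about $\kappa p_j$, with $\kappa\le1$. We will see that this changes the effective density from $1/a$ to $1/(a\kappa)$, so it stays above the critical value. Put
\[
\Omega(\kappa)=\kappa^{2\alpha-1}(1-\kappa),\qquad\kappa_*=2-\frac1\alpha,\qquad I=(0,1]\cap[\kappa_*,1].
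\]
For $\kappa\in I$ the number $\mu=1-2\alpha+2\alpha\kappa$ is positive, and $\Omega'(\kappa)=-\kappa^{2\alpha-2}\mu<0$. The range $\Omega(I)$ is $[0,\infty)$ for $\alpha<\frac12$, $[0,1)$ for $\alpha=\frac12$, and $[0,\Omega(\kappa_*)]$ for $\alpha>\frac12$.

\begin{definition}
For $\alpha\le\frac12$, an \emph{admissible weight} is a function $\phi=c_0t_\infty\jb\xi^\gamma/\gamma$ with $0<c_0\in\Omega(I)$. For $\alpha>\frac12$, let $\Xi(P)=2(P+t(P)/t'(P))\simeq\kappa_*P$. An \emph{admissible weight} is then a smooth, even, positive function $\phi$ such that
\[
\phi(\Xi(P))=t(P)\big(P\,\Xi(P)-\Xi(P)^2/2\big)\qquad\text{for large }P,
\]
and we put $c_0=\Omega(\kappa_*)$.
\end{definition}

In the second case $\phi$ is the envelope of the parabolas $t(P)(P\xi-\xi^2/2)$. Differentiation gives $\phi'(\Xi(P))=t(P)(P-\Xi(P))$. So for large $j$,
\begin{equation}\label{envelope}
\phi(\xi)+t_j(\xi^2/2-p_j\xi)\ \text{ and its derivative vanish at }\xi=\Xi(p_j).
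\end{equation}
In both cases $\phi(\xi)\simeq c_0t_\infty\xi^\gamma/\gamma$.

Fix a smooth nonincreasing $\chi$ which is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Define the truncations
\[
\phi^R(\xi)=\chi\big(\log\jb\xi/\log R\big)\,\phi(\xi)\quad(2\le R<\infty),\qquad\phi^\infty=\phi .
\]
For $k\ge1$, the $k$-th derivative of the cutoff factor is $O(\jb\xi^{-k}/\log R)$.

\begin{lemma}\label{rows}
Let $h$ be a null distribution and $\phi$ an admissible weight. Let $\phi_n=\phi^{R_n}$, where $R_n\to\infty$ or $R_n=\infty$, and suppose that $u_n=e^{2\pi\phi_n}h/Z_n$, with $Z_n>0$, satisfies $\|u_n\|_*\le1$. Put $\Phi_{n,j}=\phi_n+t_j(\xi^2/2-p_j\xi)$. Assume that $\omega_n\to+\infty$, $\kappa\in I$, and
\[
c_0\frac{\phi_n(\omega_n)}{\phi(\omega_n)}\to\Omega(\kappa),\qquad\frac{\omega_n}{p_{j_n}}\to\kappa,\qquad L_{j_n}\Phi'_{n,j_n}(\omega_n)\to-y_0 .
\]
Put $r_n=L_{j_n}$, $A=\sigma\mu/(a^2\kappa)$, $\rho=a\kappa$ and $y_m=y_0+m\rho A$. Given $x_n\in\R$, let $F$ be the function of Lemma \ref{blowup}. Fix $m\in\Z$, and let $x_n'\in X_{j_n+m}$ satisfy $r_n(x_n'-x_n)\to x$.
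\begin{itemize}
\item[(a)] If $\kappa>\kappa_*$, then $F(x-iy_m)=0$.
\item[(b)] If $\kappa=\kappa_*$, then $\Phi_{n,j_n+m}(\omega_n)$ is bounded from above, and
\[
F(x-iy_m)=-\lim_n\ e^{-2\pi i\omega_n(x_n'-x_n)}\,e^{2\pi\Phi_{n,j_n+m}(\omega_n)}\,\big(u_n,e_{x_n'}e^{-2\pi\phi}\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
We check the hypotheses of Lemma \ref{blowup}(b) for $\Phi_n=\Phi_{n,j_n+m}$. The rescaled phases converge to
\[
E(\zeta)=t_\infty\kappa^{2\alpha-1}\Big(\frac{1-\kappa}\gamma\zeta^\gamma+\frac\kappa2\zeta^2-\zeta\Big),
\]
and
\[
E(1)=t_\infty\kappa^{2\alpha-1}\frac{\alpha(\kappa_*-\kappa)}\gamma\le0,\qquad E'(1)=0,\qquad E''(1)=t_\infty\kappa^{2\alpha-1}\mu>0 .
\]
If $\alpha\le\frac12$ or $\kappa=1$, then $E$ is strictly convex. Otherwise $E'$ is strictly convex and $E'(0+)=+\infty$. Then $E$ increases from $E(0+)=0$, decreases until $\zeta=1$, and increases afterwards. In all cases $E(\zeta)>E(1)$ for $0<\zeta\ne1$.

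Since $L_j^2t_j=\sigma/a^2$ and $t_{j_n}\omega_n^{2\alpha}\to t_\infty\kappa^{2\alpha}$, we get $r_n^2\Phi_n''(\omega_n)\to A$. The derivative of $P\mapsto t(P)(P-\omega_n)$ is $(\mu+o(1))t_{j_n}$ for $P\sim p_{j_n}$, and $p_{j_n+m}-p_{j_n}=(m+o(1))s_{j_n}$. Therefore
\[
-r_n\Phi_n'(\omega_n)\to y_0+m\sigma\mu/a=y_m .
\]
By \eqref{null}, $(u_n,e_{x_n'}W_n)=0$. If $\kappa>\kappa_*$, then $E(1)<0$, and (a) follows.

Let $\kappa=\kappa_*$. Then $\alpha>\frac12$, $\gamma<1$, $E(1)=0$ and $\phi_n(\omega_n)/\phi(\omega_n)\to1$. By \eqref{envelope} and $\phi_n\le\phi$, we have $\Phi_n\le0$ at the point $\Xi(p_{j_n+m})\sim\omega_n$. Now \eqref{taylor} shows that $\Phi_n(\omega_n)$ is bounded from above. We claim that, for large $n$,
\begin{equation}\label{low}
\Phi_n(\xi)\ge c|\xi|^\gamma\qquad\text{for }\xi\le\omega_n/2 .
\end{equation}
As $\chi$ is monotone, $\phi_n\ge\phi/2\gtrsim|\xi|^\gamma$ on $[-\omega_n,\omega_n]$. This settles $-\omega_n\le\xi\le0$. It also settles $0\le\xi\le\eps\omega_n$ for small $\eps$, because there the linear term is $O(\omega_n^{\gamma-1}\xi)=O(\eps^{1-\gamma}\xi^\gamma)$. On $[\eps\omega_n,\omega_n/2]$ we use $E>0$. For $\xi\le-\omega_n$ the quadratic term is $\gtrsim\omega_n^{-2\alpha}\xi^2\ge|\xi|^\gamma$. This proves \eqref{low}.

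Since $t_j\to0$ and $t_jp_j\to0$, we have $\Phi_n\to\phi$ in $C^2_{\rm loc}(\R)$. Moreover $|\Phi_n'|+|\Phi_n''|\lesssim\jb\xi$. By \eqref{low} and dominated convergence,
\[
\cN\big((1-\chi_+(\cdot/\omega_n))e^{-2\pi\Phi_n}-e^{-2\pi\phi}\big)\to0 .
\]
Split the identity $(u_n,e_{x_n'}W_n)=0$ by means of $\chi_+(\cdot/\omega_n)$. Lemma \ref{blowup}(b) and \eqref{basic} then give (b).
\end{proof}

\begin{lemma}\label{agmon}
If $h$ is a null distribution and $\phi$ is admissible, then $\|e^{2\pi\phi}h\|_*<\infty$.
\end{lemma}
\begin{proof}
Suppose not, and take $R_n=n$. The numbers $Z_n=\|e^{2\pi\phi_n}h\|_*$ are finite because $\phi_n$ has compact support. They tend to infinity because, on each compact set, $\phi_n=\phi$ for large $n$. For the same reason $u_n=e^{2\pi\phi_n}h/Z_n$ satisfies
\begin{equation}\label{weak}
\sup_x|(u_n,e_xW)|\to0
\end{equation}
for $W\in C_c^\infty$, and by \eqref{basic} for all $W\in\cS$. Hence peaks $(x_n,\omega_n)$ of $u_n$ satisfy $|\omega_n|\to\infty$. After passing to a subsequence and reflecting if necessary, $\omega_n\to+\infty$ and $c_0\phi_n(\omega_n)/\phi(\omega_n)\to\Omega(\kappa)$ for some $\kappa\in I$.

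Consider the equation $\phi_n'(\omega_n)=t(P)(P-\omega_n)$, divided by $t_\infty\omega_n^{1-2\alpha}$. The left side tends to $\Omega(\kappa)$. For $P=\omega_n/\kappa'$ the right side tends to $\Omega(\kappa')$. Since $\Omega'(\kappa)\ne0$, there are solutions $P_n$ with $\omega_n/P_n\to\kappa$. Choose $j_n$ with $p_{j_n}\le P_n<p_{j_n+1}$. Then $L_{j_n}\Phi'_{n,j_n}(\omega_n)$ is bounded.

By a diagonal argument we may assume that this sequence converges, and that for each $m$ the progressions $L_{j_n}(X_{j_n+m}-x_n)$ converge to a translate of $\Z$. By Lemma \ref{rows}, together with \eqref{weak} if $\kappa=\kappa_*$, the function $F(\cdot-iy_m)$ vanishes on that translate. As $\rho=a\kappa<1$, Lemma \ref{jensen} gives $F=0$. This contradicts Lemma \ref{blowup}(a).
\end{proof}

\subsection{Unique continuation}

\begin{prop}\label{unique}
Every null distribution is zero.
\end{prop}

We suppose that $h=\hat f\ne0$ is a null distribution and distinguish three cases.

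\begin{proof}[Proof for $\alpha<\frac12$]
Here $\gamma>1$ and $c_0$ may be arbitrarily large. By Lemma \ref{agmon} and \eqref{basic}, $f$ is entire and $|f(x-iy)|\lesssim\cN(e^{2\pi(y\xi-\phi)})$. The function
\[
\Psi(y)=\frac1{2\pi}\log\sup_x|f(x-iy)|
\]
is finite and convex by the three lines theorem, so it has an affine minorant. Young's inequality and the freedom in $c_0$ therefore give $\Psi(y)=o(|y|^{\gamma/(\gamma-1)})$.

Let $P\to+\infty$ and $Y=P^{1-2\alpha}$, so that $Y^{\gamma/(\gamma-1)}=P^{2\alpha}Y^2$. Choose positive $\eps_P\to0$ with $\max_{[Y,3Y]}|\Psi|=o(\eps_PP^{2\alpha}Y^2)$. Let $y_P$ maximize $\Psi(y)-\eps_PP^{2\alpha}(y-2Y)^2$ on $[Y,3Y]$. Then $y_P/Y\to2$, and on this interval
\[
\Psi(y)\le\Psi(y_P)+\omega_P(y-y_P)+\eps_PP^{2\alpha}(y-y_P)^2,\qquad\omega_P=2\eps_PP^{2\alpha}(y_P-2Y)=o(P).
\]
Take $z_P=x_P-iy_P$ with $|f(z_P)|\ge\frac12e^{2\pi\Psi(y_P)}$, and put
\[
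G_P(z)=e^{-2\pi i\omega_PP^{-\alpha}z}\,f(z_P+P^{-\alpha}z)/f(z_P).
\]
Then $G_P(0)=1$, and $|G_P(x-iy)|\le2e^{2\pi\eps_Py^2}$ for $|y|\le P^{1-\alpha}/2$. By the theorems of Montel and Liouville, $G_P\to1$ locally uniformly.

After the substitution $\xi=\omega_P+P^\alpha\eta$, condition \eqref{null} reads $(\hat G_P,e^{-\pi t'\eta^2+2\pi iz'\eta})=0$, where
\[
t'=t_jP^{2\alpha},\qquad z'=P^\alpha\big(x-x_P-i\,[t_j(p_j-\omega_P)-y_P]\big),\qquad x\in X_j .
\]
Equivalently,
\begin{equation}\label{heat}
\int_\R G_P(u)\,e^{-\pi(z'-u)^2/t'}\,du=0 .
\end{equation}
For $p_j\asymp P$, the numbers $t_j(p_j-\omega_P)$ are asymptotic to $t_\infty p_j^{1-2\alpha}$, and consecutive ones differ by $O(P^{-\alpha})$. The spacing of $X_j$ is also $O(P^{-\alpha})$. So we can choose $j$ and $x$ with $t'\asymp1$ and $z'=O(1)$. By dominated convergence, the integral in \eqref{heat} is then $\sqrt{t'}+o(1)$, a contradiction.
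\end{proof}

\begin{proof}[Proof for $\alpha=\frac12$]
\emph{Step 1. (Rescaling at the boundary of a strip.)}
By Lemma \ref{agmon}, $f$ is holomorphic in $|\operatorname{Im}z|<t_\infty$ and bounded on smaller strips. For small $\delta>0$ let $f_\delta(x)=f(\delta x-i(t_\infty-\delta))$ and $Z_\delta=\|\hat f_\delta\|_*<\infty$. We have
\begin{equation}\label{fdelta}
(\hat f_\delta,\varphi)=\big(h,\ e^{2\pi(t_\infty-\delta)\xi}\varphi(\delta\xi)\big).
\end{equation}
Choose $\varphi_1\in C_c^\infty$ with $(h,e^{2\pi t_\infty\xi}\varphi_1)\ne0$. For small $\delta$, the function $\varphi_1(\cdot/\delta)$ is supported in $[-1,1]$, and its $\cF L^1$ norm does not depend on $\delta$. Testing against it shows that $Z_\delta\gtrsim1$.

Let $\delta_n\to0$ and $u_n=e_{x_n}\hat f_{\delta_n}/Z_{\delta_n}$, with $x_n$ chosen so that $u_n$ has a peak $(0,\omega_n)$. For each $\eps>0$, \eqref{fdelta} and \eqref{basic} give
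\begin{equation}\label{halfline}
|(u_n,\varphi)|\le o(1)\|\varphi\|_{C^2}\qquad\text{uniformly for }\varphi\in C_c^\infty(-\infty,-\eps).
\end{equation}
So $\omega_n$ is bounded from below. We may assume that it tends to $+\infty$ or is constant.

By \eqref{FF}, for $j>0$ we have $t_jp_j=t_\infty-\sigma/s_j+c_1/s_j^2$ with $c_1=\sigma(b^2/4-1)$. Put $r=1/(\delta_ns_j)$. Then \eqref{null} becomes
\begin{equation}\label{scaled}
\big(u_n,\ e_x\,e^{-\pi\sigma r^2\xi^2+2\pi(1-\sigma r+c_1\delta_nr^2)\xi}\big)=0\qquad\text{for $x$ in a translate of }ar\Z .
\end{equation}
The available values of $1/r$ form an arithmetic progression with first term $O(\delta_n)$ and step $\delta_nb^2/2$.

\emph{Step 2. (Escaping peaks.)}
Let $\omega_n\to+\infty$, and let $F\ne0$ be given by Lemma \ref{blowup} at the peaks $(0,\omega_n)$, with scale $\sqrt{\omega_n}$ and $A=1$. The Gaussian in \eqref{scaled} is centered at $P=1/(\sigma r^2)-1/r+c_1\delta_n/\sigma$. Near $\omega_n$, consecutive centers differ by $O(\delta_n\sqrt{\omega_n})$. Hence for \emph{every} $y\in\R$ we can choose rows with $(P-\omega_n)/\sqrt{\omega_n}\to y$. Then $\sigma r^2\omega_n\to1$, so the rescaled nodes have bounded spacing. Lemma \ref{blowup}(b), with $\phi_n=0$ and $E(\zeta)=\zeta^2/2-\zeta$, gives a zero of $F$ on the line $\operatorname{Im}z=-y$. Thus $F$ has uncountably many zeros, which is impossible.

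\emph{Step 3. (Fixed peak.)}
Let $\omega_n$ be constant. A subsequence of $u_n$ converges in $\cS'$ to some $u\ne0$ with $\|u\|_*\le1$, and $\operatorname{supp}u\subset[0,\infty)$ by \eqref{halfline}. The function
\[
G(z,r)=\big(u,\ e^{-\pi\sigma r^2\xi^2+2\pi(1-\sigma r)\xi+2\pi iz\xi}\big)
\]
is holomorphic for $z\in\C$ and $|\arg r|<\pi/4$. By \eqref{basic} it is bounded for real $z$, locally uniformly in $r$. For every $r>0$, the function $G(\cdot,r)$ is not identically zero, and by \eqref{scaled} it vanishes on a real progression $\theta(r)+ar\Z$.

For some $m\ge1$, the set of points $(\theta(r),r)$ at which this zero has order exactly $m$ is uncountable. So it has a non-isolated point $(\theta(r_0),r_0)$. By the implicit function theorem applied to $\partial_z^{m-1}G$, near that point the set lies on the graph $z=\Theta(r)$ of a function holomorphic near a disc $|r-r_0|\le2\eps$. The identity theorem shows that $\Theta$ is real for real $r$, and that $G(\Theta(r)+ark,r)=0$ on the disc for every $k\in\Z$.

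Let $x\in\R$. As $r$ runs through $[r_0,r_0+\eps]$, the quotient $(x-\Theta(r))/(ar)$ takes at least $c|x|-C$ integer values. So $G(x,\cdot)$ has that many zeros in $|r-r_0|\le\eps$. Jensen's formula on the larger disc gives $|G(x,r_0)|\lesssim2^{-c|x|}$. Hence the Fourier transform of $G(\cdot,r_0)$ is real analytic. It equals $u$ times a Gaussian, so it vanishes on $(-\infty,0)$. Thus $u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof for $\alpha>\frac12$]
By Lemma \ref{agmon} we may assume that $u=e^{2\pi\phi}h$ has $\|u\|_*=1$. Then $f(x)=(u,e_xe^{-2\pi\phi})$ is continuous, and after a translation $f(0)\ne0$. We apply Lemma \ref{rows}(b) with $u_n=u$, $\phi_n=\phi$, $j_n=n$ and $\kappa=\kappa_*$. It yields a family of overdetermined interpolation problems, and we show that they cannot all be solvable. Put
\[
\rho=a\kappa_*,\qquad\nu=\alpha\rho .
\]
We have $\nu<\rho<1$ and $2\rho-\nu=a\big(1-2(1-\alpha)^2/\alpha\big)<1$. Therefore
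\begin{equation}\label{arith}
1<\frac{1-\nu}{1-\rho}<2 .
\end{equation}

\emph{Step 1. (The interpolation data.)}
Put $n'=n+1+1/((1-\alpha)b)$. Then $L_n$ is a constant multiple of $n'^\beta$, with $\beta>1$. For fixed $m$,
\begin{equation}\label{delta}
\delta_{n,m}:=1-\frac{L_n}{L_{n+m}}=\frac{\beta m}{n'}-\frac{\beta(\beta+1)m^2}{2n'^2}+O(n^{-3}).
\end{equation}
Regard $n$ as a continuous variable in \eqref{FF}. Then $\Xi(p_n)=2p_n-(n'/\beta)\,dp_n/dn$, where $dp_n/dn=s_n(1+O(1/n))$ and $p_n/s_n=(1-\alpha)n+O(1)$. Hence
\[
N_n:=\lfloor\Xi(p_n)/L_n\rfloor=\nu n'/\beta+O(1).
\]
Let $\omega_n=N_nL_n$. For fixed $m$ we have $\omega_n-\Xi(p_{n+m})=O(L_n)$, and $\Phi''_{n,n+m}=O(L_n^{-2})$ between these two points. By \eqref{envelope}, the sequences $L_n\Phi_{n,n}'(\omega_n)$ and $\Phi_{n,n+m}(\omega_n)$ are bounded. We fix a subsequence along which, for all $m$,
\begin{gather*}
L_n\Phi_{n,n}'(\omega_n)\to-y_0,\qquad N_n-\nu n'/\beta\to c',\qquad\theta_{n+m}\to\theta^*_m,\\
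-f(0)\,e^{2\pi\Phi_{n,n+m}(\omega_n)}\,e^{-2\pi iN_n\theta_{n+m}(1-\delta_{n,m})}\to B_m\ne0 .
\end{gather*}

Now let $\eta\in\R$ be a parameter; the limits just fixed do not depend on it. Put $K_n=\lfloor\eta n'/\beta\rfloor$ and $x_n=K_n/L_n$. Let $F_\eta$ be the corresponding function of Lemma \ref{rows}, obtained along a further subsequence. For $k\in\Z$, the nodes $x_n'=(K_n+\theta_{n+m}+k)/L_{n+m}\in X_{n+m}$ tend to $0$ because $\beta>1$. Moreover
\[
L_n(x_n'-x_n)=(\theta_{n+m}+k)(1-\delta_{n,m})-K_n\delta_{n,m}\to\theta_m^*+k-m\eta .
\]
The number $\omega_n(x_n'-x_n)$ is $N_n$ times the middle expression, and $N_n\delta_{n,m}\to m\nu$. With $z_m=\theta_m^*-m\eta-iy_m$, Lemma \ref{rows}(b) gives
\begin{equation}\label{data}
F_\eta(z_m+k)=B_m\,e^{2\pi im\nu k}\,\lim_ne^{2\pi iN_nK_n\delta_{n,m}}.
\end{equation}
By \eqref{delta} and $\nu(\beta+1)/\beta=\rho$,
\[
N_nK_n\delta_{n,m}=K_nm\nu-\eta\,q(m)+o(1),\qquad q(m)=\rho m^2/2-c'm .
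\]
So on the subgroup $\cZ=\{m\in\Z:m\nu\in\Z\}$, the limit in \eqref{data} equals $e^{-2\pi i\eta q(m)}$.

\emph{Step 2. (Periodization.)}
By \eqref{fock} and Montel's theorem, a subsequence of the averages $N^{-1}\sum_{k=1}^NF_\eta(z+k)$ converges to a $1$-periodic entire function. Write it as $H(e^{2\pi iz})$, with $H$ holomorphic on $\C\setminus\{0\}$. Then $|H(\zeta)|\lesssim e^{\pi y^2/A}$ for $|\zeta|=e^{2\pi y}$. Put
\[
w=\rho A-i\eta,\qquad\zeta_m=e^{2\pi iz_m}=e^{2\pi(y_0+i\theta_m^*)}e^{2\pi mw}.
\]
By \eqref{data},
\[
H(\zeta_m)=0\quad(m\notin\cZ),\qquad H(\zeta_m)=b_m\,e^{2\pi wq(m)}\quad(m\in\cZ),
\]
where $b_m=B_me^{-2\pi\rho Aq(m)}$ does not depend on $\eta$. From \eqref{fock} for $F_0$ we get $|B_m|\lesssim e^{\pi y_m^2/A}$, and so $0<|b_m|\lesssim e^{C|m|}$.

\emph{Step 3. (Residues.)}
The product
\[
\Pi(\zeta)=\prod_{k\ge0}(1-\zeta/\zeta_k)\prod_{k<0}(1-\zeta_k/\zeta)
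\]
has simple zeros at the $\zeta_m$ and no others. On the circle $|\zeta|=|\zeta_M\zeta_{M+1}|^{1/2}$, $M\in\Z$, we have
\[
|\Pi|\asymp e^{\pi\rho A(M+1)^2},\qquad|H|\lesssim e^{\pi\rho^2AM^2+C|M|}.
\]
Since $\rho<1$, for each $\ell\in\Z$ the residues of $\zeta^{\ell-1}H/\Pi$ at the $\zeta_m$ add up to zero. Taking out the large factors of $\Pi$ gives
\[
\zeta_m\Pi'(\zeta_m)=\eps_m\,e^{\pi wm(m+1)}\,U_m(w),\qquad
U_m(w)=\prod_{k<m}\Big(1-\frac{\zeta_k}{\zeta_m}\Big)\prod_{k>m}\Big(1-\frac{\zeta_m}{\zeta_k}\Big),
\]
with unimodular $\eps_m$ independent of $w$. The functions $1/U_m$ are holomorphic and locally bounded in $\operatorname{Re}w>0$, and they tend to $1$ as $\operatorname{Re}w\to+\infty$, uniformly in $m$. The residue identity now reads
\begin{equation}\label{residue}
\sum_{m\in\cZ}\frac{b_{m,\ell}}{U_m(w)}\,e^{2\pi wq_\ell(m)}=0,\qquad
q_\ell(m)=-\frac{1-\rho}2m^2+\Big(\ell-c'-\frac12\Big)m,
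\end{equation}
where the $b_{m,\ell}$ do not depend on $w$ and $0<|b_{m,\ell}|\le C_\ell e^{C|m|}$.

The series in \eqref{residue} is holomorphic in $\operatorname{Re}w>0$. Since $\eta$ was arbitrary, it vanishes on the line $\operatorname{Re}w=\rho A$, and hence identically. Let $w\to+\infty$. If the maximum of $q_\ell$ on $\cZ$ were attained only once, that term would dominate the sum. So it is attained twice. Thus $\cZ=Q\Z$ for some integer $Q\ge1$, and the vertex $(\ell-c'-\frac12)/(1-\rho)$ of $q_\ell$ lies in $Q/2+Q\Z$. Comparing $\ell=0$ and $\ell=1$ gives $1/(1-\rho)\in\cZ$. By the definition of $\cZ$, the number $(1-\nu)/(1-\rho)$ is then an integer. This contradicts \eqref{arith}.
\end{proof}

\subsection{The critical density}
We can now prove the main result.

\begin{tm}\label{main}
Let $0\le\alpha<1$ and $a,b>0$, and let $\cG$ be the system \eqref{system} on the grid \eqref{FF}.
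\begin{itemize}
\item[(a)] Suppose that $|g(x)|\lesssim\jb x^{-\gamma_t}$ and $|\hat g(\xi)|\lesssim\jb\xi^{-\gamma_f}$, with $\gamma_t>2$ and $\gamma_f>4+\beta$. If $\cG$ is a frame for $L^2(\R)$, then $a<1$.
\item[(b)] If $g(x)=e^{-\pi x^2/\sigma}$ with $\sigma>0$, the following are equivalent:
\begin{itemize}
\item[(i)] $a<1$;
\item[(ii)] $\cG$ is a frame for $L^2(\R)$;
\item[(iii)] $\cG$ is a Banach frame for $M^{s+\alpha(1/p-1/2),\alpha}_{p,q}(\R)$, with sequence space $\ell^{p,q}_s$, for some $0<p,q\le\infty$ and $s\in\R$;
\item[(iv)] $\cG$ is a Banach frame and an atomic decomposition for all of these spaces.
\end{itemize}
In this case the frame operator is invertible on all of these spaces, and the canonical expansions of Theorem \ref{auto}(c) hold in them.
\end{itemize}
\end{tm}
\begin{proof}
(a) Let $f\in\cS$ and $f_n=M_{p_n}D_{1/s_n}f$. As $n\to+\infty$,
\[
\jb{f_n,g_{n+m,k}}=\jb{f,M_{(p_{n+m}-p_n)/s_n}D_{s_n/s_{n+m}}T_{ak}g}\to\jb{f,M_mT_{ak}g}.
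\]
The estimate \eqref{entries} applies to these inner products, and $\jb{v_{n+m}-v_n}\asymp\jb m$. Together with \eqref{moderate}, it bounds their squared moduli by $C\jb m^{-\gamma_f}\jb{k\jb m^{-\beta}}^{-\gamma_t}$, which is summable over $m$ and $k$. So the frame inequalities pass to the limit, and $\{M_mT_{ak}g\}$ is a Gabor frame. The density theorem \cite[Section 7.5]{Gr} gives $a\le1$. The Balian--Low theorem \cite[Section 8.4]{Gr} excludes $a=1$, since $xg$ and $\xi\hat g$ belong to $L^2$.

(b) Theorem \ref{auto} gives (iii)$\Rightarrow$(ii)$\Rightarrow$(iv) and the last assertion. The implication (iv)$\Rightarrow$(iii) is trivial, and (ii)$\Rightarrow$(i) is part (a). It remains to prove (i)$\Rightarrow$(ii). For $\alpha=0$, the system is a Gaussian Gabor system on a lattice of density $1/a>1$, which is a frame by \cite{Ly,SW}.

Let $\alpha>0$. By the converse part of Theorem \ref{auto}, with $p=q=\infty$ and $s=\alpha/2$, it suffices to show that
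\[
\|u\|_*\lesssim\sup_{j,k}\big|\big(u,\ e_{k/L_j}\,e^{-\pi t_j(\xi-p_j)^2}\big)\big|,\qquad u\in\cS .
\]
Suppose that $\|u_n\|_*=1$ while the right side tends to $0$. Let $(x_n,\omega_n)$ be a peak of $u_n$. After passing to a subsequence and reflecting if necessary, $\omega_n$ is constant or tends to $+\infty$.

If $\omega_n$ is constant, we may assume that $e_{x_n}u_n\to h$ in $\cS'$, and that $-L_jx_n$ converges modulo $1$ to some $\theta_j$ for every $j$. Then $h\ne0$ because of the peak, $\|h\|_*\le1$, and \eqref{null} holds. This contradicts Proposition \ref{unique}.

If $\omega_n\to+\infty$, choose $j_n$ with $p_{j_n}\le\omega_n<p_{j_n+1}$. Lemma \ref{blowup}, with $r_n=L_{j_n}$ and $A=\sigma/a^2$, gives a function $F\ne0$. For fixed $m$ and $j=j_n+m$ take $\Phi_n=t_j(\xi^2/2-p_j\xi)$, so that $E(\zeta)=t_\infty(\zeta^2/2-\zeta)$ and $E(1)<0$. Along a subsequence, for every $m$, we have $-r_n\Phi_n'(\omega_n)\to y_0+maA$, and the progressions $r_n(\Z/L_j-x_n)$ converge to a translate of $\Z$. The function $W_n$ is $e^{-\pi t_j(\xi-p_j)^2}$ multiplied by the bounded factor $e^{\pi t_j(\omega_n-p_j)^2}$. By Lemma \ref{blowup}(b), $F(\cdot-i(y_0+maA))$ vanishes on that translate. Lemma \ref{jensen} with $\rho=a$ gives $F=0$, a contradiction.
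\end{proof}

\begin{rems}
1. For $d=\tau=1$, condition \eqref{decay} asks for $\gamma_t>2$ and $\gamma_f>4+\beta+2s_*/(1-\alpha)$. The main theorem of \cite{Fo} assumes $\gamma_t>2$ and $\gamma_f>\frac72+(1+\beta)\gamma_t+2s_*/(1-\alpha)$, which is stronger. So Theorem \ref{auto} applies to every frame considered there. The results of \cite{V,RVV} need a small step, but they cover many coverings other than $\alpha$-coverings, about which we make no claim.

2. The proof of (i)$\Rightarrow$(ii)$\Rightarrow$(iv) uses only the rows with large $|j|$, and only the fact that the nodes of each row form a translate of $\Z/L_j$. Hence for $a<1$ the conclusions persist if finitely many rows are deleted and each remaining row is translated arbitrarily.

3. The lower frame bound in Theorem \ref{main} is obtained by compactness, and we have no estimate for it as $a\to1$ or $\alpha\to1$. The sufficiency of $a<1$ is proved only on the line, for Gaussians and the grid \eqref{FF}. It would be interesting to know whether it extends to totally positive atoms.
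\end{rems}

\end{document}
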